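\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SOP}{\mathit{SOP}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{An ordering principle of width five separates the Boolean basis from the Fourier basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mouli's theorem that Polynomial Calculus over $\{+1,-1\}$ does not simulate Polynomial Calculus Resolution over $\{0,1\}$. Our formula has $2n^2$ variables and width five. It has a refutation of size $O(n^3\log n)$ over $\{0,1\}$ and requires size $2^{\Omega(n)}$ over $\{+1,-1\}$. The lower bound uses one random restriction and an explicit signed sum over ordered partitions. It needs no lifting, no clustering and no reduction modulo ideals.
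\end{abstract}

\section{Introduction}

The size of a refutation in Polynomial Calculus (PC) \cite{cei} depends on how truth values are encoded. Over the Boolean basis $\{0,1\}$, strong degree lower bounds imply size lower bounds \cite{ips}. Over the Fourier basis $\{+1,-1\}$ they do not: Tseitin formulas require linear degree \cite{bgip}, yet have short refutations. The first exponential lower bounds in this basis are due to Sokolov \cite{sok}, and his method was developed further in \cite{imp,dmm}.

Answering a question of Sokolov and Razborov, Mouli \cite{mouli} showed that the Boolean basis can also be the better one, so that the two are incomparable. His formula is a version of the ordering principle \cite{krish}, lifted with $OR$ gadgets of logarithmic size. His lower bound applies Sokolov's Split operation repeatedly, converts quadratic degree to degree, and clusters the gadget variables at random. It ends with a lower bound for a special notion of degree, proved with the residue operators of \cite{ar,gl}. We know of no other proof.

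We use the ordering principle with one switch per vertex and no lifting. A random setting of the switches reduces the problem to sparse polynomials whose monomials each touch few vertices. Against these we write down explicit linear functionals, and the rest is a count of Fourier coefficients. The result contains the main theorem of \cite{mouli}, which asserts $O(n^2)$ variables, width $O(\log n)$ and Boolean size $O(n^3\,\mathrm{polylog}(n))$. Dropping the gadgets also saves the factor $\log n$ that they add to the number of variables there.

\begin{theorem}\label{main}
For every $n>0$ there is a CNF of width at most $5$ over $2n^2$ variables that has a PCR refutation of size $O(n^3\log n)$ over $\{0,1\}$, and all of whose PC refutations over $\{+1,-1\}$ have size at least $2^{n/40-2}$. This holds over every field of characteristic other than $2$.
\end{theorem}

Several ideas are borrowed. The upper bound is St\aa lmarck's induction \cite{stal}, the long clauses are broken up as in \cite{bg}, and the switches are a form of relativization \cite{dr}. The restriction argument is a one-step version of Sokolov's Split and quadratic degree lemmas \cite{sok}, which Mouli also applies vertex by vertex. Keeping the unexamined vertices at the bottom of the order goes back to \cite{bg,gl}. The cancellation in Lemma~\ref{local} is the usual merge--split involution on ordered partitions (see e.g.\ \cite{bs}), and Lemma~\ref{few} rests on the extreme case of the uncertainty principle \cite{ds}. The new part is the family of functionals in Section~\ref{sec:space} and its use against sparse polynomials. No earlier result is assumed in the proofs.

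\section{Preliminaries}

Fix a field $\F$ of characteristic other than $2$, and write $[n]=\{1,\dots,n\}$.

\begin{definition}[PC and PCR]
A PC refutation of a set of axioms is a sequence of polynomials over $\F$, called lines, that ends with $1$. Each line is an axiom, a linear combination of two earlier lines, or an earlier line times a variable. The size is the total number of monomials in the lines.

In Polynomial Calculus Resolution (PCR) over $\{0,1\}$, each variable $v$ has a twin $\bar v$, and $v^2-v$, $\bar v^2-\bar v$ and $v+\bar v-1$ are axioms. The value $1$ means true, and a clause is encoded by the product of the negations of its literals.

In PC over $\{+1,-1\}$, each $v^2-1$ is an axiom. The value $-1$ means true, and a clause is encoded by a product with a factor $1+v$ for each literal $v$ and a factor $1-v$ for each literal $\bar v$.
\end{definition}

In both encodings, the polynomial of a clause vanishes exactly on its satisfying assignments. Over $\{+1,-1\}$ we always reduce modulo $v^2=1$. This respects the rules, turns the axioms $v^2-1$ into $0$, and does not increase size. Every monomial $u$ is then multilinear and satisfies $u^2=1$, so multiplication by $u$ permutes the monomials.

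\section{Proof of the main theorem}

\subsection{The tautology}

Read $s_j$ as ``vertex $j$ is switched on'' and $x_{ij}$ as ``$i$ is below $j$''. The formula says that some vertex is on, and that the vertices that are on form a partial order with no minimal element.

\begin{definition}[Switched Ordering Principle, $\SOP_n$]
The variables are the \emph{switches} $s_j$ and the variables $x_{ij}$ for $i,j\in[n]$, together with $y_{ij}$ for $i\in[n-1]$, $j\in[n]$. The clauses are the unit clause $s_1$ and, for $i,j,k\in[n]$,
\begin{align}
&\bar s_j\vee \bar y_{ij}\vee y_{i-1,j}\vee x_{ij}, \label{c1}\\
&\bar s_j\vee \bar x_{ij}\vee s_i &&(i\ne j), \label{c2}\\
&\bar s_j\vee \bar x_{jj}, \label{c3}\\
&\bar s_j\vee \bar s_k\vee \bar x_{ik}\vee \bar x_{kj}\vee x_{ij} &&(k\ne i,j). \label{c4}
\end{align}
In \eqref{c1} the literals $y_{0j}$ and $\bar y_{nj}$ are omitted.
\end{definition}

The variables $x_{ij}$ and $y_{ij}$ with second index $j$ form \emph{column} $j$. A monomial \emph{touches} a column if it contains one of its variables. Each clause mentions at most two columns, and a clause that mentions column $j$ contains $\bar s_j$.

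For $A\subseteq[n]$, the \emph{restriction to $A$} sets $s_j$ to true for $j\in A$ and to false for $j\notin A$. It turns every axiom that mentions a column outside $A$ into $0$. Hence all restricted axioms are polynomials in the columns of $A$.

The lower bound rests on the following theorem, which we prove in Section~\ref{sec:space}.

\begin{theorem}[Sparse closure]\label{space}
Let $D\ge2$ be an integer, and let $1\in A\subseteq[n]$ with $|A|\ge 5D+2$. Call a polynomial over $\{+1,-1\}$ in the columns of $A$ \emph{small} if it has at most $2^D$ monomials and each of them touches at most $D$ columns. There is a linear space $\N$ of polynomials in the columns of $A$ such that:
\begin{enumerate}
\item $1\notin\N$;
\item $\N$ contains the restriction to $A$ of every axiom of $\SOP_n$;
\item if $p\in\N$, $v$ is a variable in a column of $A$, and $p$ and $vp$ are small, then $vp\in\N$.
\end{enumerate}
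\end{theorem}

\subsection{The upper and lower bounds}

Theorem~\ref{main} is the combination of the next two statements.

\begin{lemma}[Short Boolean refutations]
$\SOP_n$ has a PCR refutation over $\{0,1\}$ of size $O(n^3\log n)$.
\end{lemma}

\begin{proof}
Suppose that monomials $m_1v$ and $m_2\bar v$ have been derived, and that $m_1,m_2$ divide a monomial $m$ of degree $O(n)$. Then $m=mv+m\bar v-m(v+\bar v-1)$ can be derived in size $O(n)$. Call this a \emph{cut} on $v$.

We derive $P_{k,j}=s_j\bar x_{1j}\cdots\bar x_{kj}$ for all $j$ and for $k=n,n-1,\dots,0$. A cut of $P_{0,1}=s_1$ with the axiom $\bar s_1$ then gives $1$. Each $P_{n,j}$ follows from \eqref{c1} by $n-1$ cuts. It remains to derive each $P_{k-1,j}$ in size $O(n\log n)$.

First cut $P_{k,k}$ with \eqref{c3} to get $P_{k-1,k}$. Now let $j\ne k$, and for $L\subseteq[k-1]$ put
\[
a_L=\prod_{i\in L}\bar x_{ij},\qquad b_L=\prod_{i\in L}\bar x_{ik},\qquad G_L=s_js_kx_{kj}\,a_L(1-b_L).
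\]
We have $G_\emptyset=0$, and $G_{\{i\}}$ follows in constant size from \eqref{c4} and $x_{ik}+\bar x_{ik}-1$. For disjoint $L,L'$,
\[
G_{L\cup L'}=a_{L'}G_L+a_Lb_LG_{L'},
\]
and this step has size $O(|L|+|L'|)$. Repeated halving therefore derives $G_L$ for $L=[k-1]$ in size $O(n\log n)$. Adding $s_jx_{kj}a_LP_{k-1,k}$ gives $s_js_kx_{kj}a_L$. A cut on $s_k$ with \eqref{c2}, followed by a cut on $x_{kj}$ with $P_{k,j}$, gives $P_{k-1,j}$.
\end{proof}

\begin{theorem}[Fourier lower bound]
Every PC refutation of $\SOP_n$ over $\{+1,-1\}$ has size at least $2^{n/40-2}$.
\end{theorem}

\begin{proof}
The bound is trivial for $n\le80$. Let $n>80$, $d=\lfloor n/20\rfloor-1$ and $D=2d$. Suppose that there is a refutation of size $S<2^{n/40-2}$, so that $S^2<2^{d-1}$. Let $M$ be the set of its monomials with the switches erased. Then $|M|\le S$ and $1\in M$.

Choose $A$ by taking vertex $1$, and each other vertex independently with probability $1/2$. A monomial that touches more than $d$ columns has all of them in $A$ with probability at most $2^{-d}$. There are fewer than $2^{d-1}$ products $tu$ with $t,u\in M$, and $|A|\ge n/2$ with probability at least $1/2$. So we can fix $A$ with $|A|\ge n/2\ge5D+2$ such that
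\begin{equation}\label{narrow}
\text{if $t,u\in M$ and $tu$ touches only columns of $A$, then it touches at most $d$ columns.}
\end{equation}
Restrict the refutation to $A$. Its monomials now lie in $M$, and multiplication by a switch has become multiplication by a scalar.

Take $\N$ from Theorem~\ref{space}. Applying property 3 one variable at a time gives the following.
\begin{itemize}
\item[$(*)$] Let $q\in\N$ have at most $S$ monomials, each touching at most $d$ columns. If $w$ is a monomial touching at most $d$ columns, all in $A$, then $wq\in\N$.
\end{itemize}

Let $\pi$ be the linear map that deletes every monomial touching a column outside $A$. We show by induction along the refutation that
\[
\pi(tp)\in\N\qquad\text{for every line $p$ and every $t\in M$.}
\]
For $t=p=1$ this contradicts property 1. Note that by \eqref{narrow}, $\pi(tp)$ always has at most $S$ monomials, each touching at most $d$ columns.

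If $p$ is a linear combination of earlier lines, the claim follows by linearity.

If $p$ is a restricted axiom, then $p=\pi(1\cdot p)$, and $p\in\N$ by property 2. If $t$ touches a column outside $A$, then $\pi(tp)=0$. Otherwise $t=t\cdot1$ touches at most $d$ columns by \eqref{narrow}, and $\pi(tp)=tp\in\N$ by $(*)$.

Finally, let $p=vq$ for an earlier line $q$ and a column variable $v$. We may assume that $\pi(tp)\ne0$. Then $q$ has a monomial $u$ such that $w=t\cdot vu$ touches only columns of $A$. Since $vu$ is a monomial of $p$, it lies in $M$, so $w$ touches at most $d$ columns by \eqref{narrow}. From $u^2=1$ we get $tp=w\cdot uq$, and hence $\pi(tp)=w\,\pi(uq)$. As $u\in M$, this is in $\N$ by the induction hypothesis and $(*)$.
\end{proof}

\section{Proof of the sparse closure theorem}\label{sec:space}

Fix $A$ and $D$ as in Theorem~\ref{space}. We will define $\N$ as the common kernel of a family of functionals. Each functional fixes the top of the order and takes a signed sum over ways of arranging the remaining vertices below it.

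\subsection{Preliminaries}

Given an assignment to column $j$, let $X_j=\{i: x_{ij}\text{ is true}\}$. We say that the column \emph{points to} $m\in[n]$ if $y_{ij}$ is true exactly when $i\ge m$. A column that points to an element of $X_j$ satisfies its clauses \eqref{c1}.

\begin{definition}[Frame]
A frame $\sigma=(Q,\beta)$ consists of a nonempty set $Q\subseteq A$, listed in some order, and an assignment $\beta$ to the columns of $I=A\setminus Q$. We call $Q$ the \emph{pool} and $I$ the set of \emph{fixed} vertices. For every $j\in I$ we require that
\begin{enumerate}
\item[(a)] $Q\subseteq X_j\subseteq A\setminus\{j\}$;
\item[(b)] column $j$ points to an element of $X_j$;
\item[(c)] $X_k\subseteq X_j$ for all $k\in X_j\cap I$.
\end{enumerate}
\end{definition}

These conditions ensure that $\beta$ satisfies every restricted clause whose columns lie in $I$.

Let $C\subseteq Q$, and let $\omega=(B_1,\dots,B_r)$ be an ordered partition of $C$ into nonempty blocks, thought of as layers from top to bottom. Put $\sgn(\omega)=(-1)^{|C|-r}$. Extend $\beta$ to an assignment $\beta_\omega$ of the columns of $I\cup C$ as follows. For $j\in B_\ell$, set
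\[
X_j=Q\setminus(B_1\cup\dots\cup B_\ell),
\]
and let column $j$ point to the element of $X_j$ that is listed first in $Q$ (or to $1$ if $X_j=\emptyset$). The new sets $X_j$ lie in $Q$, contain $Q\setminus C$, and shrink as $\ell$ grows. Therefore
\begin{equation}\label{extend}
\text{if $C\ne Q$, then $(Q\setminus C,\beta_\omega)$ is a frame,}
\end{equation}
where $Q\setminus C$ keeps the order it had in $Q$.

\begin{definition}[The functional of a frame]
Let $f$ be an $\F$-valued function of the columns of $A$. Choose $C\subseteq Q$ such that $f$ depends only on the columns of $I\cup C$, and set
\[
E_\sigma(f)=\sum_{\omega}\sgn(\omega)\,f(\beta_\omega),
\]
where $\omega$ ranges over the ordered partitions of $C$. The empty set has one ordered partition, of sign $+1$.
\end{definition}

\begin{lemma}\label{local}
$E_\sigma(f)$ does not depend on the choice of $C$. In particular, $E_\sigma$ is linear.
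\end{lemma}

\begin{proof}
It suffices to compare a valid choice $C$ with $C\cup\{i\}$ for $i\in Q\setminus C$. Take an ordered partition of $C\cup\{i\}$ in which $\{i\}$ is a block other than the last, and merge $\{i\}$ into the next block. This is a bijection onto the partitions in which $i$ is not alone in its block. It reverses the sign and changes only column $i$, on which $f$ does not depend. So these terms cancel.

The remaining partitions have $\{i\}$ as their last block. Deleting that block gives each ordered partition of $C$ once, with the same sign and the same value of $f$. Linearity follows by taking $C=Q$.
\end{proof}

\subsection{Proof of the theorem}

Define
\[
\N=\{p : E_\sigma(p)=0\text{ for every frame $\sigma$ whose pool has more than $D$ vertices}\}.
\]
The key point is that a small polynomial can be tested on frames with few fixed vertices.

\begin{lemma}\label{few}
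If $p$ is small and $p\notin\N$, then $E_\sigma(p)\ne0$ for some frame $\sigma$ with $|I|\le3D$.
\end{lemma}

\begin{proof}
Among the frames with $|Q|>D$ and $E_\sigma(p)\ne0$, choose $\sigma=(Q,\beta)$ with $|I|$ minimum. For $U\subseteq I$, let $\sigma_U$ be obtained by returning $U$ to the pool: append $U$ to the list $Q$ in increasing order, and for each $j\in I\setminus U$ add $U$ to $X_j$ without changing the pointer. Conditions (a)--(c) are preserved, so $\sigma_U$ is a frame.

Let $h(U)=E_{\sigma_U}(p)$. We expand $h$ in the basis of \emph{characters} $U\mapsto(-1)^{|U\cap W|}$, $W\subseteq I$. By minimality, $h$ is nonzero only at $U=\emptyset$, so
\[
h(U)=\frac{h(\emptyset)}{2^{|I|}}\sum_{W\subseteq I}(-1)^{|U\cap W|}.
\]
Thus all $2^{|I|}$ characters occur in $h$. We show that each monomial of $p$ contributes at most $4^D$ characters. This gives $2^{|I|}\le 2^D\cdot4^D$, as required.

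Let $t$ be a monomial of $p$ and let $T$ be the set of columns it touches, so $|T|\le D$. Fix $V\subseteq I\cap T$, and consider the sets $U=V\cup U'$ with $U'\subseteq I\setminus T$. For all of them we can compute $E_{\sigma_U}(t)$ with the same set $C=(Q\cap T)\cup V$.

For an ordered partition $\omega$ of $C$, compare the assignments to the columns of $T$ that arise from $\sigma_V$ and from $\sigma_U$. Passing from the first to the second adds $U'$ to $X_j$ for every $j\in T$. No pointer moves. For $j\in T\setminus C$ this holds by definition. For $j\in C$ it holds because $X_j$ contains the nonempty set $Q\setminus T$, and $Q$ is listed first.

So the variables that flip are those $x_{ij}$ with $i\in U'$ and $j\in T$ that were false. These are the ones where $j\in C$, or where $j\in T\setminus C$ and $\beta$ makes $x_{ij}$ false. This description does not involve $\omega$. Each flipped variable that occurs in $t$ changes the sign of $t$, so
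\[
E_{\sigma_U}(t)=E_{\sigma_V}(t)\prod_{i\in U'}\varepsilon_i,
\]
where the signs $\varepsilon_i$ depend on $t$ and $V$ but not on $U'$.

Hence $U\mapsto E_{\sigma_U}(t)$ is a sum, over at most $2^D$ sets $V$, of a multiple of a character times the indicator of $U\cap T=V$. That indicator is a combination of the at most $2^D$ characters with $W\subseteq I\cap T$, and a product of characters is a character. So at most $4^D$ characters occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
The set $\N$ is a linear space by Lemma~\ref{local}. We check the three properties in turn.

\medskip\noindent\textbf{1.} For a frame with $Q=A$, taking $C=\emptyset$ gives $E_\sigma(1)=1$.

\medskip\noindent\textbf{2.} Let $p\ne0$ be a restricted axiom and let $\sigma$ be a frame with $|Q|>D$. Let $C$ be the set of columns in $Q$ that the clause mentions. Then $|C|\le2<|Q|$, so by \eqref{extend} every $\beta_\omega$ satisfies the clause. Every term of $E_\sigma(p)$ is therefore zero.

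\medskip\noindent\textbf{3.} By Lemma~\ref{few} applied to $vp$, it suffices to prove $E_\sigma(vp)=0$ for frames with $|I|\le3D$. Such a frame has $|Q|\ge2D+2$. Let $v$ lie in column $j$. If $j\in I$, then $E_\sigma(vp)=\pm E_\sigma(p)=0$.

Suppose that $j\in Q$. For $R\subseteq Q\setminus\{j\}$, let $\mathbf 1_R$ be the indicator function of $X_j=R$. In the assignments $\beta_\omega$, the set $X_j$ determines all of column $j$, and hence the value of $v$. Therefore
\[
E_\sigma(vp)=\sum_{R}\pm E_\sigma(\mathbf 1_R\,p).
\]
We show that every term is zero.

If $|Q\setminus R|>D+1$, take any monomial $t$ of $p$. Compute $E_\sigma(\mathbf 1_R\,t)$ with $C$ consisting of $j$ and the columns of $Q$ that $t$ touches. Every $\beta_\omega$ then has $|Q\setminus X_j|\le|C|\le D+1$, so $X_j\ne R$ and the sum is zero.

If $|Q\setminus R|\le D+1$, then $|R|>D$. Compute with $C=Q$. An ordered partition of $Q$ gives $X_j=R$ exactly when it consists of an ordered partition $\omega$ of $Q\setminus R$ with $j$ in its last block, followed by an arbitrary ordered partition of $R$. The signs of the two parts multiply. By \eqref{extend}, each $(R,\beta_\omega)$ is a frame, and summing over the second part gives
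\[
E_\sigma(\mathbf 1_R\,p)=\sum_{\omega}\sgn(\omega)\,E_{(R,\beta_\omega)}(p).
\]
This is zero because $p\in\N$ and $|R|>D$.
\end{proof}

\end{document}
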